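\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}\newcommand{\rB}{\mathrm B}
\newcommand{\ep}{\varepsilon}\newcommand{\be}{\mathbf e}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Upper tail of the chemical distance]{The upper tail rate function of the
chemical distance in supercritical percolation: all deviations and all dimensions}
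\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In supercritical bond percolation on $\Z^d$, we study the probability that the
chemical distance from $0$ to $nx$ is finite and exceeds its typical value
$n\mu(x)$ by a factor $1+\xi$. Dembin and Nakajima found its exponential rate for
$d\ge3$ and small $\xi$. We find the rate for every $d\ge2$ and every $\xi>0$.
For $d\ge3$, their variational formula, which involves a single space-time
cut-point, holds on the whole range. For $d=2$, the rate is exactly
$\kappa\mu(x)\xi$, where $\kappa$ is the cost per unit time of a cut-point next
to the origin.
\end{abstract}
\maketitle

\section{Introduction and main results}

Above the critical point of \textbf{Bernoulli bond percolation}, the graph
distance in the infinite cluster is close to a deterministic norm at large
scales. It can nevertheless be made much larger at a moderate price, since a
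linear number of closed edges can force a long detour. Upper tail large
deviations therefore have linear speed \cite{AP,GM}. To find their rate, one has
to find the cheapest way of forcing a detour.

Dembin and Nakajima \cite{DN} did this for small deviations in dimensions
$d\ge3$, and they described an obstacle in each remaining case. For larger
deviations, traps around the two endpoints may share closed edges. In the plane,
closed walls far from both endpoints have a cost of the same order as traps. We
show that neither mechanism lowers the exponential cost.

\subsection{Chemical distance in Bernoulli percolation}
Let $d\ge2$ and $p\in(p_c(d),1)$. Each edge of $\Z^d$ is open with probability
$p$, independently of the others. The \textbf{chemical distance} $\cD(a,b)$ is
the least length of an open path from $a$ to $b$, and is $\infty$ if there is no
such path. Points of $\R^d$ are replaced by their integer parts. We write
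$\rB_t(a)=\{z:\cD(a,z)\le t\}$ and $\rB_t=\rB_t(0)$. There is a norm $\mu$, the
\textbf{time constant}, such that $\cD(0,nx)\sim n\mu(x)$ when the two points are
connected; see \eqref{eq:GM} below.

Following \cite{DN}, the \textbf{space-time cut-point} event is
\[
\cA_{s,y}(n)=\big\{\exists t\ge sn,\ \exists w:\
\|w-ny\|_\infty\le n^{1-1/(6d)},\ \rB_t\setminus\rB_{t-1}=\{w\}\big\}.
\]
For $d\ge3$, \cite[Theorem 1.1]{DN} states that the limit
\begin{equation}\label{eq:Icut}
I(s,y)=\lim_{n\to\infty}-\frac1n\log\P(\cA_{s,y}(n))
\end{equation}
exists. Put
\begin{equation}\label{eq:J}
J_x(\xi)=\inf\{I(s,y):\ s\ge0,\ y\in\R^d,\ s+\mu(y-x)\ge(1+\xi)\mu(x)\}.
\end{equation}
By \cite[Theorem 1.3]{DN}, $J_x(\xi)$ is the upper tail rate when $\xi$ is below
a threshold $\xi_0(x)>0$.

\subsection{Main results}
The first theorem removes the threshold.

\begin{thm}\label{thm:high}
Let $d\ge3$ and $x\in\R^d\setminus\{0\}$. For every $\xi>0$,
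\[
\lim_{n\to\infty}\frac1n\log\P\big((1+\xi)\mu(x)n<\cD(0,nx)<\infty\big)=-J_x(\xi).
\]
Moreover, $J_x$ is concave on $(0,\infty)$.
\end{thm}

The second theorem settles the planar case.

\begin{thm}\label{thm:plane}
Let $d=2$. The limit $\kappa=\lim_n-\frac1n\log\P(\cA_{1,0}(n))$ exists and
belongs to $(0,\infty)$. For every $x\in\R^2\setminus\{0\}$ and every $\xi>0$,
\[
\lim_{n\to\infty}\frac1n\log\P\big((1+\xi)\mu(x)n<\cD(0,nx)<\infty\big)
=-\kappa\,\mu(x)\,\xi .
\]
\end{thm}

\begin{rem}
No result of \cite{DN} is assumed, and we recover \eqref{eq:Icut} along the way.
We do not decide whether $J_x$ is linear for $d\ge3$.
\end{rem}

\subsection{Dimension two versus higher dimensions}
The expression $\kappa\mu(x)\xi$ corresponds to the choice $(s,y)=(\xi\mu(x),0)$
in \eqref{eq:J}. So in the plane it is optimal to spend all the extra time in a
trap that ends where it began. The reason is that walls can be stacked. The gaps
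between parallel walls are corridors of ordinary percolation, they cost nothing,
and they can be connected in series. Any delay caused by a wall can thus be
reproduced inside a trap at the same price.

\subsection{Related work}
Antal and Pisztora \cite{AP} proved exponential decay for large $\xi$, and Garet
and Marchand \cite{GM} proved it for all $\xi>0$. The closest earlier work is
\cite{DN}, where the two obstacles above are discussed in Remark 1.5 and
Section 1.3. The recent preprint \cite{V2} still records $d\ge3$ and small
deviations as the range in which the rate is known to exist. We borrow three
ideas from \cite{DN}: stopping the balls around the endpoints once they reach a
typical region, closing small spheres of these balls, and inserting a slab to
gain access to a buried point.

In first-passage percolation, upper tail rate functions were obtained by Basu,
Ganguly and Sly \cite{BGS} for a class of bounded weights, and by Cosco and
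Nakajima \cite{CN} under tail estimates. Cutting an atypical environment into
locally regular pieces and assembling independent copies of them is the strategy
of \cite{BGS}. Here the pieces lie along curves. For large deviations of the
whole random metric at linear speed, see \cite{V1}.

\subsection{Sketch of the proofs}
We describe $I$ through finite \emph{gadgets}, which are isolated clusters
crossing a box. Putting gadgets in series gives the lower bounds.

For $d\ge3$, the deviation produces two disjoint balls of small volume, with
geodesics from $0$ to some $y$ and from $nx$ to some $z$. We cover the rescaled
geodesics by boxes in which they are nearly straight, and by small exceptional
cubes. In each box we rewire all the strands into a single gadget, so closed
edges that were shared remain shared. A straight box keeps its displacement if it
is crossed an odd number of times. By parity, these displacements add up to
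$y-z\pm nx$ after a choice of signs. Either sign is admissible in \eqref{eq:J}.

For $d=2$, we cover the long dual clusters in the same way and surround them by
open circuits. The time spent outside the circuits is at most $n\mu(x)$ plus half
of their length. A piece of wall with displacement $v$, inside which the geodesic
spends time $T$, thus contributes $T+\mu(v)$. Stacking shows that it costs at
least $\kappa(T+\mu(v))$.

\subsection{Notation and terminology}
We write $\|\cdot\|$ for the sup norm and $\Lambda_r(z)=z+[-r,r]^d$, with
$\Lambda_r=\Lambda_r(0)$. A \emph{box} is a product of intervals. For
$Q\subset\Z^d$, $\partial Q$ is the set of vertices of $Q$ with a neighbour
outside $Q$. The distance $\cD_Q$ and the \emph{$Q$-clusters} are defined using
only edges with both ends in $Q$.

A \emph{system} in $Q$ is a list of pairs $(a_i,b_i)$ of \emph{marked points},
each pair lying in one $Q$-cluster and different pairs in different ones. Its
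\emph{duration} is $\sum_i\cD_Q(a_i,b_i)$. A \emph{wire} is an open path such
that all other edges at its inner vertices are closed. Suppose that the pairs of
a system are connected in series by wires, and that all other edges leaving their
clusters are closed. Then the distance between the two free ends is finite and at
least the duration.

Up to a translation and a permutation of coordinates, a \emph{tube} of radius $h$
and axis $v=2r(1,u)$, where $u\in[-1,1]^{d-1}$ and $h\le r$, is the set
\[
S=\{(z_1,z')\in\Z^d:\ |z_1|\le r,\ \|z'-z_1u\|\le h\}.
\]
Its \emph{ends} are its first and last layers in the coordinate $z_1$. Its
\emph{lateral boundary} consists of the vertices with a neighbour in
$\{|z_1|\le r\}\setminus S$. For $d=2$, this splits into a top and a bottom.

Constants $c,C$ may change from line to line, and integer parts are omitted. Data
that take polynomially many values in $n$ are fixed by a union bound, at the cost
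of a factor $e^{o(n)}$.

\subsection{Organisation of the paper}
Section~\ref{sec:ren} collects the percolation estimates, and
Section~\ref{sec:gad} introduces gadgets. Sections~\ref{sec:balls}
and~\ref{sec:walls} contain the rewiring bounds for $d\ge3$ and for $d=2$. The
theorems are proved in Section~\ref{sec:rate}. Three deterministic lemmas are
proved in the appendix.

\section{Renormalization}\label{sec:ren}

\subsection{Preliminaries on percolation}
We use the following known estimates. By \cite{AP},
\begin{equation}\label{eq:AP}
\P(t\le\cD(0,v)<\infty)\le Ce^{-ct}\qquad\text{for }t\ge C\|v\|.
\end{equation}
By \cite[Theorem 1.2]{GM}, together with \eqref{eq:AP} for short vectors, for
every $\ep>0$ there are $c,C>0$ such that
\begin{equation}\label{eq:GM}
\P\big(\cD(0,v)<\infty,\ |\cD(0,v)-\mu(v)|>\ep t\big)\le Ce^{-ct}
\qquad\text{for }t\ge\|v\|.
\end{equation}
Let $\cC_\infty$ be the infinite cluster. Then (see \cite[Section 2.2]{GM})
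\begin{equation}\label{eq:holes}
\P(0\leftrightarrow\partial\Lambda_r,\ 0\notin\cC_\infty)
+\P(\cC_\infty\cap\Lambda_r=\emptyset)\le Ce^{-cr}.
\end{equation}
For $d=2$, a \emph{plaquette} is a closed unit square of the lattice. A
\emph{dual cluster} is a maximal set of plaquettes connected through closed
edges. Dual percolation is subcritical, so the size of the dual cluster of a
given plaquette has an exponential tail \cite[Theorems 6.75 and 11.11]{Gr}.

\subsection{Good vertices}
Fix $\ep\in(0,1]$ and let $N=\lceil\log^2n\rceil$. A vertex is \emph{large} if an
open path joins it to a vertex at distance $N$.

\begin{defin}
A vertex $z$ is \emph{good} if $\Lambda_N(z)$ contains a large vertex and
$\cD(w,w')\le\mu(w-w')+\ep N^2$ for all large $w,w'\in\Lambda_{3N^2}(z)$.
Otherwise it is \emph{bad}. Let $\cB$ be the set of bad vertices in
$\Lambda_{n^2}$, and let $\cG_n=\{|\cB|\le nN^{3d}\}$.
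\end{defin}

By \eqref{eq:GM} and \eqref{eq:holes}, a vertex is bad with probability at most
$e^{-cN}$. Its state depends only on edges within distance $CN^2$. If $\cG_n$
fails, there are $n$ bad vertices whose states depend on disjoint sets of edges.
Hence, for large $n$,
\begin{equation}\label{eq:G}
\P(\cG_n^c)\le\big((3n^2)^de^{-cN}\big)^n\le e^{-n\log n}.
\end{equation}

\begin{lem}[Following a segment]\label{lem:seg}
Let $n$ be large, and suppose that $k$ bad vertices lie within distance $1$ of
the segment $[a,b]$. There is a lattice walk from $a$ to $b$ that stays within
$CN^2$ of the segment, has length at most $(1+C\ep)\mu(a-b)+CN^2(k+1)$, and has
at most $CN^2(k+1)$ closed edges. If $k=0$, any large vertices of $\Lambda_N(a)$
and $\Lambda_N(b)$ are joined by an open walk with the first two properties.
Here $C$ does not depend on $\ep$.
\end{lem}
\begin{proof}
Cut the segment into $m\le1+\|a-b\|/N^2$ equal parts of length at most $N^2$, and
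round the division points to vertices $z_j$. If $z_j$ is good, take a large
$w_j\in\Lambda_N(z_j)$, and otherwise take $w_j=z_j$. If $z_j$ and $z_{j+1}$ are
good, join $w_j$ to $w_{j+1}$ by a geodesic. Its length is at most
$\mu(a-b)/m+2\ep N^2$. Make the remaining connections with shortest lattice
paths.
\end{proof}

\begin{lem}[Finite clusters]\label{lem:fin}
Let $n$ be large. Any distinct finite clusters
$\cC_1,\dots,\cC_m\subset\Lambda_{n^2/2}$ satisfy
$\sum_j|\cC_j|^{(d-1)/d}\le(3N)^d(|\cB|+m)$.
\end{lem}
\begin{proof}
Clusters with at most $(2N+1)^d$ vertices contribute at most $(3N)^dm$. In any
other cluster $\cC$, all vertices are large. By the Loomis--Whitney inequality,
$\cC$ meets at least $|\cC|^{(d-1)/d}$ lines in some coordinate direction $\be$.
On such a line, let $z$ be the last vertex within distance $N$ of $\cC$. If
$z+\be$ were good, a large vertex of $\Lambda_N(z+\be)$ would be connected to
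$\cC$, which contradicts the choice of $z$. So $z+\be$ is bad. Each bad vertex is
counted for at most $(2N+3)^d$ clusters.
\end{proof}

\subsection{Resampling}
We use two elementary principles.
\begin{itemize}
\item[(R1)] Let $\mathcal E$ depend on a finite set $E$ of edges. Suppose that,
for each configuration of $E$ in $\mathcal E$, we can force $\mathcal F$ by
prescribing at most $k$ edges outside $E$. Then
$\P(\mathcal E)\le e^{Ck}\P(\mathcal F)$.
\item[(R2)] If each configuration in $\mathcal E$ can be turned into one in
$\mathcal F$ by changing at most $k$ edges of $\Lambda_{n^2}$, then
$\P(\mathcal E)\le e^{Ck\log n}\P(\mathcal F)$.
\end{itemize}
The first follows by conditioning on the edges of $E$. The second follows from a
union bound over the set of changed edges.

\section{Gadgets and the functions $I$ and $J_x$}\label{sec:gad}

\subsection{A variational description of $I$}
\begin{defin}
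A \emph{gadget} $g$ consists of a box $Q$, two vertices $a,b$ in the interiors of
two opposite faces, and a duration $T(g)>0$. Its event is
\[
G(g)=\{T(g)\le\cD_Q(a,b)<\infty,\text{ and the $Q$-cluster of $a$ meets
$\partial Q$ only at $a$ and $b$}\}.
\]
Its cost is $\mathfrak c(g)=-\log(p\,\P(G(g)))$. Its displacement is
$v(g)=b-a+\be$, where $\be$ is the outward normal at $b$.
\end{defin}
The boxes $Q+jv(g)$, $j\in\Z$, are disjoint, and one edge connects each copy of
$b$ to the next copy of $a$. The factor $p$ pays for this edge. From now on, in
every dimension, $I$ denotes the function
\begin{equation}\label{eq:I}
I(s,y)=\inf\Big\{\sum_j\rho_j\mathfrak c(g_j):\ \sum_j\rho_jT(g_j)\ge s,\
\sum_j\rho_jv(g_j)=y\Big\},
\end{equation}
where the infimum is over finite families of gadgets and weights $\rho_j>0$. We
also set $\kappa=\inf_g\mathfrak c(g)/T(g)$, and we define $J_x$ by \eqref{eq:J}.
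Proposition~\ref{prop:cut} will show that these definitions agree with those of
the introduction.

The function $I$ is homogeneous, subadditive, and non-decreasing in $s$. Straight
wires give $I(s,y)\le C(s+\|y\|)$, so $I$ is Lipschitz. Reflecting a gadget
through a point reverses its displacement, and giving equal weights to a gadget
and its reflection cancels it. Therefore
\begin{equation}\label{eq:basic}
I(s,y)=I(s,-y)\ge I(s,0)=\kappa s,\qquad
\P(G(g))\le p^{-1}e^{-I(T(g),v(g))}.
\end{equation}

\subsection{Properties of $J_x$}
\begin{lem}\label{lem:J}
On $(0,\infty)$, the function $J_x$ is concave, non-decreasing and Lipschitz.
\end{lem}
\begin{proof}
Write $\mu(z)=\max_{\theta\in\Theta}\theta\cdot z$, where $\Theta$ is the dual
unit ball. Let $\kappa_\theta=\inf\{I(s,y):s+\theta\cdot y\ge1\}\in[0,\kappa]$.
Since $(1+\xi)\mu(x)+\theta\cdot x>0$, homogeneity gives
\[
J_x(\xi)=\inf_{\theta\in\Theta}\kappa_\theta\big((1+\xi)\mu(x)+\theta\cdot x\big).
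\]
This is an infimum of affine functions with slopes in $[0,\kappa\mu(x)]$.
\end{proof}

\subsection{Three deterministic lemmas}
The following lemmas are proved in the appendix. A \emph{ladder} consists of
distinct vertices $p_1,\dots,p_k$ and two disjoint paths avoiding them, called
rails. Each $p_i$ is adjacent to a vertex $p_i'$ of the first rail, which is
adjacent to a vertex $p_i''$ of the second rail. The $p'_i$ and the $p_i''$ are
distinct and appear in order along their rails. A \emph{link} is an abstract edge
that stands for a pair of a system.

\begin{lem}[Ladder]\label{lem:ladder}
Consider disjoint links such that each $p_i$ is an end of exactly one of them.
One can add edges of the ladder so that the result is a disjoint union of paths
containing all the links. The ends of these paths are the ends of links that are
not used as some $p_i$, the last vertex of the second rail, and, if $k$ is even,
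the last vertex of the first rail.
\end{lem}

\begin{lem}[Linking]\label{lem:link}
Let $d\ge3$. Consider $m$ distinct vertices on the boundary of a box $Q$, all but
two of which are arranged in pairs. There are a box $Q^+$, obtained by adding at
most $C_m$ layers around $Q$, and disjoint paths through $Q^+\setminus Q$ as
follows. Each pair is joined by a path of length at most $C_m$ plus the distance
of the pair within $\partial Q$. The two other vertices are joined to the
interiors of the corresponding faces of $Q^+$ by paths of length at most $C_m$.
They may instead be joined to the interiors of two opposite faces by paths of
length at most $C\operatorname{diam}Q+C_m$.
\end{lem}

We write $\cH^1$ for the length measure, and $tQ$ for the dilation of a box $Q$
about its centre.

\begin{lem}[Covering]\label{lem:cover}
Let $\Gamma\subset\R^d$ be the union of finitely many Lipschitz curves, possibly
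constant. Let $O\supset\Gamma$ be open and $\eta\in(0,1/10)$. There are finitely
many disjoint closed boxes $Q_i\subset O$ with rational vertices and the
following properties. Up to a translation and a permutation of coordinates,
$Q_i=[-r_i,r_i]\times[-2r_i,2r_i]^{d-1}$, and:
\begin{itemize}
\item[(a)] $2Q_i$ contains no endpoint of the curves, and there is
$u_i\in[-1,1]^{d-1}$ such that
$\Gamma\cap2Q_i\subset\{\|z'-z_1u_i\|\le\eta^2r_i\}$;
\item[(b)] one of the curves has a sub-arc in $2Q_i$ joining the faces
$z_1=\pm2r_i$;
\item[(c)] $\sum_ir_i\le\cH^1(\Gamma)$, and for all small $L$, at most
$C\eta(1+\cH^1(\Gamma))/L$ cubes of the grid $L\Z^d$ lie within distance $3L$ of
$\Gamma$ without being contained in some $(1-\eta)Q_i$.
\end{itemize}
\end{lem}
We call the $Q_i$ \emph{flat boxes}. The mesh $L$ is always chosen so that they
are unions of cubes of the grid.

\section{Two disjoint balls in dimension $d\ge3$}\label{sec:balls}
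In this section $d\ge3$ and $\beta=1/(100d)$. Our goal is the following estimate,
which allows the two balls to share any number of closed edges.

\begin{prop}\label{prop:balls}
Fix $K\ge1$, and let $a,b,a',b'\in\Lambda_{Kn}$ and $s,t\le Kn$. Let $\mathcal E$
be the event that $\cD(a,b)=s$, $\cD(a',b')=t$, and the balls $\rB_s(a)$ and
$\rB_t(a')$ are disjoint and have at most $n^{d/(d-1)+\beta}$ vertices each.
Uniformly in these parameters,
\[
\P(\mathcal E)\le\exp\Big(-\min_\pm I\big(s+t,\,b-b'\pm(a-a')\big)+o(n)\Big).
\]
If the second ball is omitted, the bound is $\exp(-I(s,b-a)+o(n))$.
\end{prop}

\subsection{Rewiring in tubes and cubes}
A system in $Q$ is \emph{thin} if its clusters have $O(n^{1+1/d-2\beta})$
vertices in total, of which $O(n^{1-\beta})$ lie on $\partial Q$. In the next two
lemmas, $m\ge1$, $h/n$ and $r/n$ are fixed as $n\to\infty$. The terms $o(n)$ may
depend on them, but $C$ does not.

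\begin{lem}\label{lem:tube}
Let $S$ be a tube of radius $h$ and axis $v$. Fix $m$ pairs formed from $2m$
distinct vertices on its ends. Put $w=v$ if the number of pairs meeting both ends
is odd, and $w=0$ otherwise. The probability that these pairs form a thin system
in $S$, of duration at least $T$ and with clusters avoiding the lateral boundary,
is at most $\exp(-I(T,w)+Chm+o(n))$.
\end{lem}
\begin{proof}
Regard each pair as a chain. As long as two different chains have free points on
the same end of $S$, match two such points, which merges the chains. Matched
points are at distance $O(h)$, and the parity of the number of free points on
each end is preserved.

In the odd case we are left with one chain, which goes from one end to the other.
Enclose $S$ in a box of the same extent in $z_1$. Realize the matches by wires,
using Lemma~\ref{lem:link}, and close all other edges leaving the clusters. This
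prescribes $Chm+o(n)$ edges outside the box. It forces the event of a gadget of
duration $T$ and displacement $v+O(h)$. We conclude by (R1), \eqref{eq:basic} and
the Lipschitz property of $I$.

In the even case we are left with at most one chain attached to each end. Let $q$
be the probability to be bounded. Consider $k=\lceil r/h\rceil$ translates of $S$
by successive multiples of $3h\be_2$, enclosed in a box of diameter $O(r)$. The
event occurs in all of them with probability $q^k$. Connect the chains of
consecutive copies along each end, and then connect the two resulting chains if
both exist. Lead the two free points to opposite faces. The wires have total
length at most $Ckhm+Cr+O(1)$. Hence $q^k\le\exp(-\kappa kT+Ckhm+o(n))$.
\end{proof}

\begin{lem}\label{lem:cube}
Let $Q$ be a cube of side $r$. The probability that $Q$ contains a thin system of
at most $m$ pairs, of duration at least $T$ and with at most four marked points
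off $\partial Q$, is at most $\exp(-\kappa T+Crm^{1-1/d}+o(n))$.
\end{lem}
\begin{proof}
Pairs with $a_i=b_i$ may be dropped. Suppose first that all marked points lie on
$\partial Q$. When $k\ge2$ chains remain, choose one free point of each. Two of
these points are within distance $Crk^{-1/d}$, and we match them. The total
distance is at most $Crm^{1-1/d}$. Lemma~\ref{lem:link}, (R1) and
\eqref{eq:basic} give the bound.

It remains to move an interior marked point, say $a_1$, to the boundary. We do
this at a cost $e^{Cr+o(n)}$, losing $o(n)$ in duration and adding a bounded
number of layers to $Q$. The operation is repeated at most four times.

If $\cD_Q(a_1,b_1)\le n^{1-\beta}$, drop the pair. Otherwise, the first
$n^{1-\beta}$ steps of a geodesic from $a_1$ to $b_1$ cross at least
$n^{(1-\beta)/d}-1$ parallel hyperplanes, say of the form $\{z_1=j+\frac12\}$. By
thinness, one of them is adjacent to at most $n^{1-\beta}$ vertices of the
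clusters of the system. Fix it, and let $e$ be one of these steps that crosses
it. Discard the part of the geodesic up to and including $e$, so that $a_1$ is
replaced by an endpoint of $e$.

Delete the row of edges $e+\Z\be_2$. This splits the clusters into components.
Follow the geodesic of each pair. On entering a component, record as a link the
entrance point and the last point of the geodesic in that component, and resume
from the latter. The links lie in distinct components. Together with at most
$n^{1-\beta}$ edges of the row, they reconnect the pairs. So their total duration
is at least $T-2n^{1-\beta}$. Call \emph{ports} the new point $a_1$ and the
endpoints of the row edges just used. The number of ports is odd.

Now pull the two halves of $Q$ apart, insert four layers between them, and add
three layers around the resulting box. Each open edge of the clusters that
crossed the hyperplane outside the row is replaced by a straight wire. This
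preserves the components and does not shorten distances within them. Marked
points on $\partial Q$ are extended to the new boundary by straight wires.

In the plane through $e$ spanned by $\be_1,\be_2$, the four inserted layers are
unused. They contain a U-shaped ladder through all the ports: its first rail runs
along layers $1$ and $4$, its second rail along layers $2$ and $3$, the turn is
made in the added layers, and the rails end on the new boundary. Add the wires
given by Lemma~\ref{lem:ladder}, and close all other new edges touching the
components. We obtain a thin system with no more pairs than before, and with one
interior marked point fewer.

We have prescribed $Cr+O(n^{1-\beta})$ edges outside the two halves. Apply (R1)
to the projection of our event onto the two halves, choosing for each
configuration in this projection one compatible state of the crossing edges. This
gives the stated cost.
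\end{proof}

\subsection{Proof of Proposition~\ref{prop:balls}}
Fix a small $\eta>0$. Constants may depend on $K$ but not on $\eta$. By
\eqref{eq:G}, we may work on $\cG_n$ with $\ep=1$. Let $\gamma$ and $\gamma'$ be
geodesics from $a$ to $b$ and from $a'$ to $b'$.

\step{Step 1: thinning.}
We describe an operation on the first ball and perform it on both. Let
$\ell=\lceil n^{1/(d-1)+3\beta}\rceil$. For $1\le j\le s/\ell$, choose
$t_j\in((j-1)\ell,j\ell]$ for which the sphere
$\rB_{t_j}(a)\setminus\rB_{t_j-1}(a)$ is smallest. Close the open edges between
this sphere and the preceding one. This closes $O(n^{1-2\beta})$ edges and cuts
$\gamma$ into pieces of length at most $2\ell$.

Every piece except the last now lies in its own finite cluster, which we call its
\emph{bead}. The new configuration still has at most $n^{1+o(1)}$ bad vertices in
$\Lambda_{n^2}$. By Lemma~\ref{lem:fin}, the beads $\cC_j$ satisfy
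\[
\sum_j|\cC_j|^{(d-1)/d}\le n^{1+o(1)}.
\]
Call a bead heavy if $|\cC_j|^{(d-1)/d}>\ell n^{2\beta}$. There are at most
$n^{1-2\beta+o(1)}/\ell$ heavy beads. Each other bead has at most
$(\ell n^{2\beta})^{d/(d-1)}\le n^{4/5}$ vertices, and their total size is at
most
\[
(\ell n^{2\beta})^{1/(d-1)}n^{1+o(1)}
=n^{1+\frac1{(d-1)^2}+\frac{5\beta}{d-1}+o(1)}\le n^{1+1/d-2\beta}.
\]
Here we used $1/d-1/(d-1)^2\ge1/(4d)$.

Reopen the edges of $\gamma$. To \emph{strip} a piece is to close all edges that
touch it and are not in $\gamma$. Strip the last piece and the pieces with heavy
beads. Now $\gamma$ and $\gamma'$ are geodesics in distinct clusters. These
clusters have total size $O(n^{1+1/d-2\beta})$ and stay within $n^{4/5}$ of the
geodesics. Any geodesic edge that lies between two pieces, or in a stripped
piece, is a bridge of its cluster.

\step{Step 2: cutting into boxes.}
The pair $(\gamma/n,\gamma'/n)$, parametrized by $[0,1]$, belongs to the compact
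set of pairs of $K$-Lipschitz curves in $\Lambda_{2K}$. For an element of this
set, apply Lemma~\ref{lem:cover} to the union $\Gamma$ of its two curves, and
choose a mesh $L$ much smaller than all the numbers $\eta^2r_i$. By compactness,
it suffices to treat the event that $(\gamma/n,\gamma'/n)$ is uniformly within
$L$ of this element.

Dilate the boxes and the grid by $n$, and translate them by a uniform vector of
$[0,Ln)^d\cap\Z^d$. We use half-open cubes, so that they partition $\Z^d$. By
averaging, there is a translation for which at most $C/L$ geodesic edges join
different cubes, and $O(n^{1-\beta})$ vertices of the two clusters lie on the
boundaries of cubes. Fix it, and strip every piece containing one of these edges.
Altogether we have changed $O(n^{1-\beta})$ edges, which costs $e^{o(n)}$ by
(R2).

Let $M_i$ be the number of these crossing edges that meet the $i$-th flat box. At
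each end of this box, consider the grid hyperplanes $z_1=\text{const}$ inside it
and within distance $\eta r_in$ of the end. Trim the box at the one that the
geodesics cross least often inside the box. By Lemma~\ref{lem:cover}(a), the part
of the clusters in the trimmed box lies in a tube of radius $h_i=2\eta^2r_in$ and
avoids its lateral boundary. Let $v_i$ be the axis of this tube.

A \emph{strand} of a box is a maximal subpath of $\gamma$ or $\gamma'$ inside it.
The $i$-th trimmed box has $m_i\le CM_iL/(\eta r_i)$ strands, all with endpoints
on the ends of its tube. Hence
\begin{equation}\label{eq:err1}
\sum_ih_im_i\le C\eta n.
\end{equation}
Call \emph{exceptional} the visited cubes outside the trimmed boxes. By
Lemma~\ref{lem:cover}(c), there are at most $C\eta/L$ of them. Their numbers of
strands $m_Q$ add up to at most $C/L$. By H\"older's inequality,
\begin{equation}\label{eq:err2}
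\sum_QLn\,m_Q^{1-1/d}\le C\eta^{1/d}n.
\end{equation}
Every crossing edge is a bridge, so distinct strands of a box lie in distinct
clusters of that box. Their endpoints therefore form a thin system in each tube
and in each exceptional cube. The durations $T_i$ and $T_Q$ of these systems add
up to $s+t-O(1)$.

\step{Step 3: parity.}
Form a multigraph whose vertices are the exceptional cubes and the two ends of
each tube. Put a short edge for each geodesic edge between two different such
boxes. Put a long edge for each strand joining the two ends of a tube. The
geodesics become two walks that together use each edge once. Delete parallel long
edges two at a time, until a tube has one long edge if it is crossed an odd
number of times, and none otherwise.

The vertices of odd degree are still those containing an odd number of the points
$a,b,a',b'$. So there are two edge-disjoint simple paths, possibly trivial, that
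pair up these four points. For each of the three pairings, the displacements of
the two paths can be oriented to add up to $b-b'\pm(a-a')$:
\[
(b-b')+(a-a'),\qquad(b-a)+(a'-b'),\qquad(b-a')+(a-b').
\]
Viewed as subsets of $\Z^d$, the vertices of the multigraph have diameters adding
up to at most $C\eta n$. Hence there are $\sigma_i\in\{-1,0,1\}$, nonzero only
for tubes crossed an odd number of times, such that for one choice of sign
\begin{equation}\label{eq:parity}
\Big\|\sum_i\sigma_iv_i-\big(b-b'\pm(a-a')\big)\Big\|\le C\eta n.
\end{equation}

\step{Step 4: conclusion.}
The translation, the trimmed boxes, and the endpoints and lengths of the strands
take polynomially many values. Once they are fixed, the events of
Lemmas~\ref{lem:tube} and~\ref{lem:cube} in the different boxes are independent.
By \eqref{eq:basic}, \eqref{eq:err1} and \eqref{eq:err2}, they all occur with
probability at most
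\[
\exp\Big(-\sum_iI(T_i,\sigma_iv_i)-\sum_QI(T_Q,0)+C\eta^{1/d}n+o(n)\Big).
\]
Use subadditivity, \eqref{eq:parity} and the Lipschitz property, and let
$\eta\to0$. With a single ball, Step 3 gives one path from $a$ to $b$, and the
rest is unchanged.\qed

\section{Walls in dimension two}\label{sec:walls}
In this section $d=2$. For a rectangle $R$, let $X(R)$ be the largest duration of
a system in $R$ with all marked points on $\partial R$. If a geodesic has neither
endpoint in $R\setminus\partial R$, then
\begin{equation}\label{eq:timeX}
\text{it has at most $X(R)$ edges in $R$.}
\end{equation}
To see this, mark its first and last visits to each $R$-cluster.

\begin{lem}\label{lem:rect}
For every rectangle $R$ and every $T\ge0$,
$\P(X(R)\ge T)\le\exp(-\kappa T+C|\partial R|)$.
\end{lem}
\begin{proof}
Take a system of duration at least $T>0$ with distinct marked points. The first
two layers around $R$, cut open at a corner, are the rails of a ladder through
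these points. By Lemma~\ref{lem:ladder}, we can connect all the pairs in series.
With a bounded number of further layers, lead the two free ends to fixed points
on opposite sides of a larger rectangle. Close all other edges leaving $R$. This
forces a gadget event of duration $T$ by prescribing $C|\partial R|$ edges. Apply
(R1) and \eqref{eq:basic}.
\end{proof}

For a tube $S$, let $W(S)$ be the event that no open path in $S$ joins its top to
its bottom. Let $Y(S)$ be the largest duration of a system in $S$ whose marked
points lie on the ends and whose clusters avoid the top and the bottom. The next
lemma says that a wall is worth an additional time $\mu(v)$.

\begin{lem}\label{lem:wall}
Let $S$ be a tube of radius $h$ and axis $v=2r(1,u)$, with $h/n$ and $r/n$ fixed.
For large $n$ and all $T\ge0$,
\[
\P\big(W(S),\ Y(S)\ge T\big)\le\exp\big(-\kappa(T+\mu(v))+Ch\big).
\]
\end{lem}
\begin{proof}
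There are at most $e^{Ch}$ choices for the set $A$ of marked points. Fix one. Let
$F$ be the event that $W(S)$ holds and that $A$ can be paired into a system as
above, of duration at least $T$. Take $k=\lceil r/h\rceil$ translates of $S$ by
successive multiples of $4h\be_2$. Let $R$ be the smallest rectangle containing
them, so that $|\partial R|\le Ckh$. Condition on $F$ occurring in all the
copies, which has probability $\P(F)^k$.

Reveal the clusters of the copies of $A$, with their incident edges in $R$. They
avoid the tops and bottoms, so they are $R$-clusters. The unrevealed edges are
independent Bernoulli variables, conditioned only on the $k$ wall events, which
are decreasing. Consider the event that, for all $a,b\in R$, every open path of
unrevealed edges from $a$ to $b$ has length at least $\mu(a-b)-h$. It is
decreasing too. By \eqref{eq:GM} and Harris' inequality, its conditional
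probability is $1-o(1)$, uniformly in what was revealed.

The $k-1$ gaps between the copies are independent of the conditioning. By
Lemma~\ref{lem:seg}, with probability $1-o(1)$ each gap contains an open crossing
from the left side of $R$ to the right side. The walls keep these crossings in
distinct $R$-clusters, and none of them is a revealed cluster. The ends of each
crossing are thus at $\cD_R$-distance at least $\mu(v)-Ch$. Consequently
\[
\tfrac12\P(F)^k\le\P\big(X(R)\ge kT+(k-1)(\mu(v)-Ch)\big).
\]
Apply Lemma~\ref{lem:rect}, use $\mu(v)\le Ckh$, and take $k$-th roots.
\end{proof}

\section{Rate function for upper tail large deviations}\label{sec:rate}

\subsection{Lower bound}
\begin{prop}\label{prop:lower}
Let $x\ne0$ and $s+\mu(y-x)>\lambda$. If $d=2$, assume that $y=0$. Then
\[
\liminf_{n\to\infty}\frac1n\log\P(\lambda n<\cD(0,nx)<\infty)\ge-I(s,y).
\]
\end{prop}
\begin{proof}
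Fix a small $\ep>0$. Choose gadgets $g_j$ and weights $\rho_j$ in \eqref{eq:I}
with total cost at most $I(s,y)+\ep$. For $d=2$, choose one gadget and its
reflection, with equal weights.

There is a simple polygonal path from $0$ to $x$ of the following form. It
traverses a translate of each segment $[0,\rho_jv(g_j)]$, these segments are
preceded and followed by connecting arcs of total length at most $\ep$, and it
ends with a segment $[y',x]$, where $\|y'-y\|\le\ep$. For $d\ge3$, put the
segments in general position. For $d=2$, put the two opposite segments side by
side in the half-plane $\{z\cdot x<0\}$, forming a hairpin that starts and ends
near $0$.

Dilate the path by $n$, and put $\Lambda=\Lambda_{N^3}(ny')$ and
$\Lambda'=\Lambda_{N^3}(nx)$. Place $\lfloor\rho_jn\rfloor$ consecutive copies of
$g_j$ along the $j$-th segment. Require that their events occur and that the
edges between consecutive copies are open. Replace the arcs by disjoint wires
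outside the gadget boxes, the last wire stopping on reaching $\Lambda$. Close the
other edges at $0$, and open all edges inside $\Lambda$ and $\Lambda'$. All this
has probability at least $\exp(-n(I(s,y)+C\ep))$.

Reveal the prescribed edges and the edges incident to the gadget clusters. The
remaining edges are the restriction of an independent percolation. With
probability $1-o(1)$, this percolation has no bad vertex near $[ny',nx]$. By
Lemma~\ref{lem:seg}, it then contains a path from $\Lambda$ to $\Lambda'$ within
$CN^2$ of this segment. Between the two boxes this path uses no revealed edge,
because the polygonal path is simple. By \eqref{eq:GM}, with probability $1-o(1)$
its distance between $\Lambda$ and $\Lambda'$ is at least $n(\mu(y'-x)-\ep)$.

On these events $0$ is connected to $nx$. Every open path between them traverses
all the gadgets, and then goes from $\Lambda$ to $\Lambda'$ through unrevealed
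edges. Its length is at least $n(s+\mu(y-x)-C\ep)>\lambda n$. Let $\ep\to0$.
\end{proof}
Taking $y=0$ and comparing with \eqref{eq:GM}, we see that $\kappa>0$.

\subsection{Upper bound for $d\ge3$}
\begin{prop}\label{prop:uphigh}
Let $d\ge3$, $x\neq0$, $\xi>0$ and $\lambda=(1+\xi)\mu(x)$. Then
\[
\limsup_{n\to\infty}\frac1n\log\P(\lambda n<\cD(0,nx)<\infty)\le-J_x(\xi).
\]
\end{prop}
\begin{proof}
Write $D=\cD(0,nx)$. By \eqref{eq:AP}, we may assume $D\le Kn$ for a large
constant $K\ge\|x\|$. Fix a small $\ep>0$ and work on $\cG_n$. Call a vertex $y$
\emph{free} if
\[
\Phi(y):=\sum_{b\in\cB}(1+\|b-y\|)^{1-d}\le c_0,
\]
where $c_0=c_0(\ep,K)>0$ is chosen below. The finite set $A$ of vertices that are
not free satisfies $c_0|A|\le\sum_{y\in A}\Phi(y)\le C|\cB||A|^{1/d}$. Hence
$|A|\le n^{d/(d-1)+o(1)}$.

Let $y,z\in\Lambda_{3Kn}$ be free and large, and let $w$ be uniform in
$\Lambda_{\ep n}((y+z)/2)$. If $[y,w]$ passes within distance $1$ of $b$, then
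$w$ lies in a cone at $y$ of solid angle $C(1+\|b-y\|)^{1-d}$. So $[y,w]$ passes
within distance $1$ of $\cB$ with probability at most $C(\ep,K)\Phi(y)$, and the
same holds for $z$. If $c_0$ is small, some $w$ avoids both events.
Lemma~\ref{lem:seg} then gives
\begin{equation}\label{eq:free}
\cD(y,z)\le\mu(y-z)+C\ep n,
\end{equation}
where $C$ does not depend on $\ep$.

Let $s$ and $t$ be the chemical distances from $0$ and from $nx$ to the set of
free vertices. If $s+t<D$, let $y$ and $z$ be free vertices attaining them. They
are large, so \eqref{eq:free} applies. If $s+t\ge D$, decrease $s$ and $t$ until
$s+t=D-1$, and let $y,z$ be the vertices at times $s,s+1$ on a geodesic from $0$
to $nx$. In both cases $\cD(0,y)=s$, $\cD(nx,z)=t$, and
\[
s+t+\mu(y-z)\ge(\lambda-C\ep)n.
\]
The balls $\rB_s(0)$ and $\rB_t(nx)$ are disjoint. Each has at most
$(2d+1)|A|+1$ vertices, because all its vertices except those of the last sphere
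belong to $A$.

Fix $s,t,y,z$ and apply Proposition~\ref{prop:balls}. Since $I$ is even in its
second argument, the exponent is, up to $o(n)$, the minimum of $I(s+t,y')$ over
the two points $y'=nx\pm(y-z)$. Both satisfy $\mu(y'-nx)=\mu(y-z)$. By
homogeneity, this minimum is at least $nJ_x(\xi-C\ep)$. Let $\ep\to0$ and use
Lemma~\ref{lem:J}.
\end{proof}

\subsection{Upper bound for $d=2$}
\begin{prop}\label{prop:upplane}
Let $d=2$, let $x_n\in\Z^2$ satisfy $x_n/n\to x\in\R^2$, and let
$\lambda>\mu(x)$. Then
\[
\limsup_{n\to\infty}\frac1n\log\P(\lambda n\le\cD(0,x_n)<\infty)
\le-\kappa(\lambda-\mu(x)).
\]
\end{prop}
\begin{proof}
Let $\gamma$ be a geodesic from $0$ to $x_n$. Fix a small $\eta>0$ such that
$M=\eta^{-1/2}$ is an integer, and define good vertices with $\ep=\eta$.

\step{Step 1: covering the long dual clusters.}
For a constant $K\ge1+\|x\|$, let $\cW_1,\cW_2,\dots$ be the dual clusters that
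meet $\Lambda_{9Kn}$ and have more than $N$ plaquettes, in decreasing order of
size. By the exponential tail and the BK inequality, there is $c>0$, independent
of $K$, such that for large $n$
\[
\E\exp\Big(c\sum_j|\cW_j|\Big)
\le\Big(1+\sum_{k>N}e^{-ck}\Big)^{CK^2n^2}\le2 .
\]
Together with \eqref{eq:AP} and \eqref{eq:G}, this lets us fix $K$ and assume
that $\cG_n$ holds, $|\gamma|\le Kn$ and $\sum_j|\cW_j|\le Kn$. Constants $C$ may
depend on $K$ but not on $\eta$.

Let $m_j=|\cW_j|/n$. A tour of a spanning tree of $\cW_j$, scaled by $1/n$, is a
$2m_j$-Lipschitz curve $\varphi_j:[0,1]\to\Lambda_{11K}$. Complete the list with
$m_j=0$ and $\varphi_j\equiv0$. The set of sequences $(m_j,\varphi_j)_{j\ge1}$ of
such numbers and curves, with $m_j$ non-increasing and $\sum m_j\le K$, is
compact in the product topology. So it suffices to prove the bound, up to an
error $C\sqrt\eta$, on a suitable neighbourhood of each fixed sequence
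$(\bar m_j,\bar\varphi_j)$.

Choose $j_0$ with $\sum_{j>j_0}\bar m_j\le\eta^3$. Consider the connected
component of $[0,x]$ in the union of $[0,x]$ and the curves $\bar\varphi_j$,
$j\le j_0$. Call the curves in this component, and the corresponding clusters,
\emph{main}. Let $\Gamma$ be the union of the main curves and the constant curves
$0$ and $x$. Then $\cH^1(\Gamma)\le2K$ and $\Gamma\subset\Lambda_{3K}$. Apply
Lemma~\ref{lem:cover} in a small neighbourhood of $\Gamma$, away from the other
curves with $j\le j_0$, and choose a small mesh $L$.

Call a grid square \emph{exceptional} if it is within $3L$ of $\Gamma$ and is not
contained in a flat box. There are at most $C\eta/L$ such squares. Let $U$ be the
union of the closed exceptional squares and the parallelograms
$\{z\in Q_i:|z'-z_1u_i|\le3\eta^2r_i\}$. Then $\Gamma$ lies in the interior of
$U$. With $v_i=2r_i(1,u_i)$, the length of the polygon $\partial U$ in the norm
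$\mu$ is at most $2\sum_i\mu(v_i)+C\eta$.

Take $\delta\le\eta$ much smaller than all the $\eta^2r_i$, than the distance
from $\Gamma$ to $\partial U$, and than the distance from $U\cup[0,x]$ to the
non-main curves with $j\le j_0$. Take $j_1>j_0$ large, as specified in Step 2.
Our neighbourhood is defined by the conditions
$\sup\|\varphi_j-\bar\varphi_j\|<\delta$ for $j\le j_0$, and
$\sum_{j_0<j\le j_1}m_j<2\eta^3$.

\step{Step 2: an open boundary.}
Let $\zeta$ be uniform in $\Lambda_{\delta n}\cap\Z^2$. Put $U_n=\zeta+nU$, and
let $\Pi$ be the $N^3$-neighbourhood of $\zeta+n(\partial U\cup[0,x])$. A fixed
set of diameter $\Delta$ meets $\Pi$ with probability at most
$C'(\Delta+N^3)/n$, where $C'$ depends on $U$ and $\delta$ but not on $j_1$.
Clusters with $j>j_1$ have size at most $Kn/j_1$. So, if $j_1$ is large, Markov's
inequality gives a value of $\zeta$ for which:
\begin{itemize}
\item $\Pi$ meets at most $\sqrt n$ bad vertices and at most $\sqrt n$ edges of
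$\gamma$;
\item the clusters $\cW_j$ with $j>j_1$ that meet $\Pi$ have total size at most
$\eta^3n$.
\end{itemize}
We fix $\zeta$ by a union bound. From now on, boxes and squares are dilated by
$n$ and translated by $\zeta$.

Replace each side of $\partial U_n$ by a walk from Lemma~\ref{lem:seg}, and add
these walks modulo $2$. The resulting cycle $\pi$ bounds a union $\tilde U$ of
plaquettes, which agrees with $U_n$ at distance more than $CN^2$ from
$\partial U_n$. Let $\sigma$ be the walk from Lemma~\ref{lem:seg} along
$\zeta+[0,nx]$, extended to $0$ and $x_n$ by paths of length $O(\delta n)$ inside
$\tilde U$. Apart from these extensions, $\pi$ and $\sigma$ have at most
$CN^2\sqrt n$ closed edges. Let $\cW$ be the union of the non-main dual clusters
adjacent to those closed edges. Clusters of size at most $N$ contribute $o(n)$,
so $|\cW|\le4\eta^3n$. The main clusters lie in the interior of $\tilde U$.

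Put $V=\tilde U\cup\cW$. Every edge of its boundary $\partial V$ is open. Indeed,
a closed boundary edge would separate two plaquettes of one dual cluster, which
could not be part of $\cW$. The edge would then belong to $\pi$, and this would
put the cluster in $\cW$. Likewise, every edge of $\sigma$ outside $V$ is open.
Moreover,
\begin{equation}\label{eq:per}
|\partial V|\le|\pi|+4|\cW|\le2n\sum_i\mu(v_i)+C\eta n,\qquad
|\sigma|\le n\mu(x)+C\eta n.
\end{equation}

\step{Step 3: the time spent outside $V$.}
Let $f=\cD(0,\cdot)$ on the cluster of $0$, extended linearly along open edges,
so that $f(\gamma(t))=t$. Let $Z\subset\R$ be the set of values taken by $f$ on
$\partial V$ and on the edges of $\sigma$ outside $V$. Each component of
$\partial V$ has even degrees, and so is traced by a closed walk using each edge
once. The range of $f$ on it is at most half of its length. The Lebesgue measure
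of $Z$ therefore satisfies
\begin{equation}\label{eq:Z}
|Z|\le\tfrac12|\partial V|+|\sigma|.
\end{equation}

We claim that $\gamma(t)\notin V$ implies $t\in Z$. Let $\Omega$ be the component
of $\R^2\setminus V$ containing $\gamma(t)$. In the plane, each component $A$ of
$\R^2\setminus\Omega$ has a connected boundary, and
$\partial A\subset\partial V$. Let $A_0$ and $A_1$ be the components containing
$0$ and $x_n$; they may coincide. The geodesic meets $\partial A_0$ before time
$t$ and $\partial A_1$ after time $t$. Follow $\sigma$, replacing each passage
through a component $A$ by a path in $\partial A$. This shows that $\partial A_0$
and $\partial A_1$ are connected within $\partial V\cup(\sigma\cap\Omega)$. By
continuity, $f$ takes the value $t$ on this set, and the claim follows.

\step{Step 4: the time spent in flat boxes.}
Put $h_i=\eta^2r_in$ and $\ell_i=2\eta r_in$. In the $i$-th flat box, the
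\emph{height} of a point is its signed distance to the axis, measured in the
coordinate $z'$. Cut the tube of radius $6h_i$ around the axis into $1/\eta$
disjoint tubes $S$ of width $\ell_i$, called \emph{columns}. Let $v_S$ be the
axis of $S$, and let $R_S$ be the smallest rectangle containing $S$. These
rectangles are disjoint, lie in the flat box, and have perimeter $O(\ell_i)$. By
Lemma~\ref{lem:cover}(a),(b), a main dual cluster crosses every column at heights
between $-2h_i$ and $2h_i$. Hence $W(S)$ holds for all columns.

Call the box \emph{spoiled} if it meets at least $h_i/10$ plaquettes of $\cW$.
The spoiled boxes satisfy $\sum r_i\le C\eta$. Call a column \emph{regular} if
its box is not spoiled and it is neither the first nor the last column. The
columns that are not regular have total width at most $C\eta n$.

Consider a box that is not spoiled, and remove half a column at each end. In what
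remains, the line at height $3h_i-N^3/2$ lies in $V$. Some line at a height in
$[4h_i,5h_i]$ avoids $\cW$, and hence avoids $V$. Between these two lines,
$\partial V$ contains a path $\pi_i^+$ from left to right. In the same way we get
a path $\pi_i^-$ below the axis. Each set $f(\pi_i^\pm)$ is empty or is an
interval contained in $Z$. Let $Z^+$ be the union of $Z$ and the
$M\ell_i$-neighbourhoods of these intervals. By \eqref{eq:per} and \eqref{eq:Z},
\begin{equation}\label{eq:Zplus}
|Z^+|\le\sum_S\mu(v_S)+n\mu(x)+C\sqrt\eta\,n.
\end{equation}

Let $T_S$ be the number of edges of $\gamma$ in $S$ that lie in
$U_n\setminus\Pi$ and whose time interval is not contained in $Z^+$. By
\eqref{eq:timeX}, $T_S\le X(R_S)$. We claim that, for a regular column,
\begin{equation}\label{eq:dich}
T_S\le Y(S)\qquad\text{or}\qquad X(R_S)\ge M\ell_i.
\end{equation}
If the $S$-clusters of all the counted edges avoid the top and the bottom, mark
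the first and last visits of $\gamma$ to each of them. This gives $T_S\le Y(S)$.

Otherwise, some counted edge $e$ is joined in $S$ to the top, say. Since $e$ lies
below $\pi_i^+$, its $S$-cluster meets $\pi_i^+$. Following $\pi_i^+$, we reach a
vertex $a\in\partial R_S$ in the same cluster, with $f(a)\in f(\pi_i^+)$. The
time of $e$ is at distance at least $M\ell_i$ from this interval. Follow $\gamma$
from $e$, forwards or backwards so as to move away from the interval, until it
reaches a vertex $b\in\partial R_S$. Then
$M\ell_i\le|f(a)-f(b)|\le\cD_{R_S}(a,b)<\infty$, which proves \eqref{eq:dich}.

\step{Step 5: conclusion.}
View the exceptional squares as disjoint lattice rectangles. Split those
containing $0$ or $x_n$ so that these points lie on boundaries. For a large
constant $C_1$, define for each such rectangle $R$, and each column $S$ of the
$i$-th box,
\begin{align*}
\Xi_R&=\max\{0,\ X(R)-C_1Ln\},\\
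\Xi_S&=\max\{0,\ X(R_S)-C_1\ell_i,\ (Y(S)+\mu(v_S))\mathbf 1_{W(S)}-C_1h_i\}.
\end{align*}
These variables depend on disjoint sets of edges, and their number is bounded in
$n$. By Lemmas~\ref{lem:rect} and~\ref{lem:wall} and because $\kappa>0$, each of
them satisfies $\P(\Xi\ge T)\le2e^{-\kappa T}$.

For a regular column, \eqref{eq:dich} implies
\[
T_S+\mu(v_S)\le(1+C/M)\,\Xi_S+C_1h_i .
\]
Indeed, the first alternative gives this directly. In the second,
$\ell_i\le2\Xi_S/M$ and $T_S+\mu(v_S)\le\Xi_S+C\ell_i$. For the other columns we
use $T_S+\mu(v_S)\le\Xi_S+C\ell_i$. The terms $h_i$, summed over all columns, add
up to at most $C\eta n$.

By Step 3, an edge of $\gamma$ whose time interval is not in $Z^+$ lies in $V$.
At most $C\eta n$ such edges meet $\Pi$, lie in a plaquette of $\cW$, or join two
different rectangles. Each of the others is counted in some $T_S$ or lies in an
exceptional rectangle, where \eqref{eq:timeX} applies. With \eqref{eq:Zplus}, we
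obtain
\[
\lambda n\le|\gamma|\le n\mu(x)+C\sqrt\eta\,n
+(1+C\sqrt\eta)\Big(\sum_R\Xi_R+\sum_S\Xi_S\Big).
\]
By independence and the exponential Markov inequality, this has probability at
most $\exp(-\kappa n(\lambda-\mu(x)-C\sqrt\eta)+o(n))$. Let $\eta\to0$.
\end{proof}

\subsection{Space-time cut-points and proof of the theorems}
\begin{prop}\label{prop:cut}
The function defined in \eqref{eq:I} satisfies \eqref{eq:Icut} for all $(s,y)$ if
$d\ge3$, and for $y=0$ if $d=2$.
\end{prop}
\begin{proof}
For the lower bound on $\P(\cA_{s,y}(n))$, use the chain of gadgets from
Proposition~\ref{prop:lower}. This time let the last wire have length of order
$\ep n$ and end at a bounded distance from $ny$. The gadget clusters have bounded
size. So, for large $n$, the end of this wire is the only vertex at its distance
from $0$, and this distance is at least $sn$.

For the upper bound, fix the cut-point $w$. If $d=2$ and $s>0$, apply
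Proposition~\ref{prop:upplane} with $x=0$; the case $s=0$ is trivial. If $d\ge3$,
by \eqref{eq:AP} and \eqref{eq:G} we may also fix the time $t\le Kn$ and assume
$\cG_n$. Closing at most $2d$ edges at $w$ turns $\rB_t$ into a finite cluster.
Lemma~\ref{lem:fin} then gives $|\rB_t|\le n^{d/(d-1)+o(1)}$. By the one-ball
case of Proposition~\ref{prop:balls}, the probability is at most
$\exp(-I(t,w)+o(n))\le\exp(-nI(s,y)+o(n))$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:high} and~\ref{thm:plane}]
Let $\lambda=(1+\xi)\mu(x)$. For $d\ge3$, Proposition~\ref{prop:lower} gives the
lower bound $-J_x(\xi')$ for every $\xi'>\xi$. Lemma~\ref{lem:J} lets us take
$\xi'\downarrow\xi$, and it also gives concavity. The upper bound is
Proposition~\ref{prop:uphigh}. For $d=2$, apply Proposition~\ref{prop:lower} with
$y=0$ and $s\downarrow\xi\mu(x)$, and Proposition~\ref{prop:upplane} with
$x_n=\lfloor nx\rfloor$. Proposition~\ref{prop:cut} identifies $J_x$ and $\kappa$
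with the quantities in the statements.
\end{proof}

\appendix
\section{Combinatorial and geometric lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:ladder}]
Connect $p_1$ through $p_1'$ to $p_1''$, and start a path running along the
second rail. Then treat the couples $(p_{2j},p_{2j+1})$ in order.

If they are not the two ends of one path built so far, join them along the first
rail and let the running path continue. Otherwise, $p_{2j}$ and the running end
belong to different paths. Join them through $p'_{2j}$ and $p''_{2j}$, and start
a new running path from $p_{2j+1}$ through $p'_{2j+1}$ and $p''_{2j+1}$. No step
creates a cycle or a vertex of degree three.

Finally, extend the running path to the end of the second rail. If $k$ is even,
extend $p_k$ along the first rail to its end.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:link}]
From each vertex, start a ray along an outward normal. Consider the rays with a
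given normal, say $\be_1$, and order them by decreasing second coordinate. At
distance $100m+j$ from $Q$, let the $j$-th ray make a sidestep of length
$10(m-j)$ in direction $\be_2$, and then continue in direction $\be_1$. By the
ordering, the rays stay disjoint. Beyond distance $200m$ from $Q$, all rays are
at mutual distance at least $10$.

Join the $k$-th pair of rays within the boundary of the box enlarged by $200m+k$
layers, and stop these two rays there. The other rays pierce this surface at
well-separated points. Since $d\ge3$, each such point can be avoided by a detour
of bounded length. The two unpaired rays continue outwards. If required, two
further surfaces are used to move them to opposite faces.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Let $\nu$ be the restriction of $\cH^1$ to $\Gamma$. By the area formula,
$\nu$-almost every point $z$ is the image of an interior time at which one of the
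curves has a nonzero derivative. Moreover, almost everywhere the Euclidean ball
of radius $r$ about $z$ has measure $(2+o(1))r$ \cite[Theorem 16.2]{Ma}. Fix such
a point, distinct from the endpoints of the curves.

The arc through $z$ already accounts for this measure up to $o(r)$. So the
blow-ups of $\nu$ at $z$ converge weakly to length measure on the tangent line.
Every ball of small radius $\rho$ centred on a non-constant curve has measure at
least $\rho$. Hence the blow-ups of $\Gamma$ also converge to this line, locally
in the Hausdorff sense. Choose the first coordinate along the largest component
of the tangent. Then $z$ belongs to arbitrarily small rational boxes
$Q\subset O$, nearly centred at $z$, which satisfy (a), (b), and
\[
\nu(Q)\ge2r,\qquad
\nu\big(Q\setminus\operatorname{int}(1-\eta)Q\big)\le2\eta\,\nu(Q).
\]

Any disjoint family of such boxes has $\sum r_i\le\nu(\Gamma)$. By Vitali's
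covering theorem for Hausdorff measure \cite[Theorem 1.10]{Fa}, finitely many
disjoint ones cover $\Gamma$ up to measure $\eta$. The closed set
$F=\R^d\setminus\bigcup_i\operatorname{int}(1-\eta)Q_i$ then satisfies
$\nu(F)\le\eta(1+2\nu(\Gamma))$.

Consider a grid cube that meets $F$ and is within $3L$ of a non-constant curve.
For small $L$, the concentric cube of side $9L$ has measure at least $L$. These
larger cubes have bounded overlap and lie within $CL$ of $F$. The measure of this
neighbourhood tends to $\nu(F)$ as $L\to0$. Constant curves contribute a number
of cubes that is bounded independently of $L$. This proves (c).
\end{proof}

\end{document}
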